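\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\pp}{\mathfrak p}
\newcommand{\bb}{\mathfrak b}
\newcommand{\av}{\mathfrak a}
\newcommand{\G}{\mathcal G}
\newcommand{\tG}{\tilde G}
\newcommand{\tP}{\tilde P}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\tom}{\tilde\omega}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ii}{\mathrm i}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Inclusions between parabolic geometries via lowest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doubrov and Slov\'ak classified the inclusions between parabolic geometries
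with simple structure groups by appealing to Onishchik's list. We prove their
classification, together with the list itself, by evaluating one lowest
weight vector field at one point. No cohomology is involved. We also revisit
their criterion for the normality of the spinorial connection induced by a
free distribution. An explicit distribution of rank six shows that the
criterion lacks one condition, and we give a short proof of the corrected
statement.
\end{abstract}

\maketitle

\section{Introduction}

Two constructions of conformal structures lie behind the subject of this
paper. Nurowski~\cite{nurowski} attached one to every generic rank $2$
distribution in dimension five, and Bryant~\cite{bryant} to every generic rank
$3$ distribution in dimension six. Each construction works because the flag
manifold serving as the flat model is also homogeneous under a larger simple
group.

The main theorem of Doubrov and Slov\'ak \cite[Theorem~2]{DS} lists all such
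inclusions of parabolic geometries. Its proof passes to the complexification
and quotes Onishchik's description of the automorphism groups of complex flag
manifolds, so the difficulty lies in that description. Onishchik obtained it
from the topology of compact homogeneous spaces \cite{onish1,onish2}; see also
Tits~\cite{tits}. Demazure~\cite{demazure} derived it from the cohomology of
line bundles on $G/B$, the account in \cite{akhiezer} rests on Bott's theorem,
and Brylinski and Kostant~\cite{BK} recovered it from the geometry of
nilpotent orbits.

One may therefore ask: \emph{How little is needed to see that the list is
complete?} It turns out that the weights of finite dimensional representations
suffice. A vector field of lowest weight cannot vanish at the base point. This
leaves room for just one irreducible module of additional vector fields, and
applying a single root vector to its lowest weight vector identifies the
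parabolic subgroup. Evaluation at the base point is the classical Frobenius
reciprocity for homogeneous bundles~\cite{bott}, and the highest short root
already appears in Demazure's work. Our contribution is the direct argument
which replaces the cohomological computation.

The other principal statement of \cite{DS}, Theorem~5 there, concerns the
series containing Bryant's construction. It asserts that the induced spinorial
connection is normal exactly when the curvature vanishes on pairs of vectors
from the distribution. This condition is necessary but, as we shall see, not
sufficient.

We fix the notation in Section~\ref{s:gen} and prove the classification in
Section~\ref{s:incl}, see Theorems~\ref{t:complex} and~\ref{t:main}. The
remaining two sections are not needed for that proof. They contain the
corrected normality criterion, Theorem~\ref{t:normal}, and the counterexample,
Example~\ref{ex}. Theorem numbers in \cite{DS} refer to the arXiv version.

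\section{General parabolic geometries}\label{s:gen}

We follow \cite{CS}. Let $G$ be a semisimple Lie group and $P\ne G$ a
parabolic subgroup, with the associated decomposition
$\g=\g_-\oplus\g_0\oplus\pp_+$. A \emph{parabolic geometry} of type $(G,P)$ is
a principal $P$-bundle $\G\to M$ with a Cartan connection
$\om\in\Omega^1(\G,\g)$. Its curvature $K=d\om+\frac12[\om,\om]$ is encoded by
the function $\kappa\colon\G\to\wedge^2(\g/\pp)^*\otimes\g$. The geometry is
\emph{regular} if $\kappa$ has only positive homogeneities, and \emph{normal}
if $\partial^*\kappa=0$. For bases $X_a$ of $\g/\pp$ and $Z^a$ of $\pp_+$, dual
under an invariant form, the Kostant codifferential is
\begin{equation}\label{codiff}
\begin{gathered}
\partial^*\kappa=\sum_b Z^b\otimes C(X_b)
-\sum_{a<b}[Z^a,Z^b]\otimes\kappa(X_a,X_b),\\
C(Y)=\sum_a[Z^a,\kappa(X_a,Y)].
\end{gathered}
\end{equation}
The Bianchi identity reads
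\begin{equation}\label{bianchi}
\sum_{\mathrm{cycl}}\Big([X,\kappa(Y,Z)]+\om^{-1}(X)\cdot\kappa(Y,Z)
+\kappa\big(\kappa(X,Y)-[X,Y],Z\big)\Big)=0 .
\end{equation}

An \emph{inclusion} of the type $(G,P)$ into the type $(\tG,\tP)$ is an
infinitesimally injective homomorphism $G\to\tG$ which induces a
diffeomorphism $G/P\to\tG/\tP$. In particular,
\begin{equation}\label{incl}
\g+\tilde\pp=\tilde\g,\qquad \g\cap\tilde\pp=\pp .
\end{equation}
We call it \emph{proper} if $\g\neq\tilde\g$, and we classify inclusions at the
level of Lie algebras. Given an inclusion, every Cartan connection $\om$ on
$\G$ extends uniquely to a Cartan connection $\tom$ on $\G\times_P\tP$. Along
$\G$, the two curvature functions agree under the identification
$\g/\pp=\tilde\g/\tilde\pp$, cf.\ \cite[Section~4.5]{CS}.

\section{Inclusions between parabolic geometries}\label{s:incl}

Let us begin with a connected complex simple group $G$. Choose a Borel
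subalgebra $\bb\subset\pp$ and root vectors $E_\beta$, and number the simple
roots as in \cite{bourbaki}. The subalgebra $\pp$ is described by a non-empty
set $\Sigma$ of simple roots: for a positive root $\beta$, we have
$E_{-\beta}\in\pp$ if and only if no element of $\Sigma$ occurs in $\beta$.

\begin{thm}[Onishchik]\label{t:complex}
The Lie algebra $\av$ of holomorphic vector fields on $X=G/P$ equals $\g$,
except in the following cases:
\begin{enumerate}
\item $\g=C_l$, $l\ge2$, $\Sigma=\{\al_1\}$, $\av=\sll(2l,\C)$;
\item $\g=G_2$, $\Sigma=\{\al_1\}$, $\av=\so(7,\C)$;
\item $\g=B_l$, $l\ge3$, $\Sigma=\{\al_l\}$, $\av=\so(2l+2,\C)$.
\end{enumerate}
In these cases $\av/\g$ is a non-trivial irreducible $\g$-module.
\end{thm}

\begin{proof}
As $X$ is compact, $\av$ is a finite dimensional $G$-module. Evaluation at the
base point is a $\pp$-equivariant map $\ev\colon\av\to\g/\pp$.

Let $w\in\av$ be a lowest weight vector, of weight $-\lambda$. Then
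$\ev(w)\ne0$. Otherwise $\ev$ would vanish on $U(\bb)w$, which is the whole
$G$-module generated by $w$, and by transitivity all fields in this module
would vanish everywhere. The weights of $\g/\pp$ are roots and have
multiplicity one. Hence $\lambda$ is a dominant root, and it determines $w$ up
to scale. The only dominant roots are the highest root, which accounts for
$\g\subset\av$, and, if there are two root lengths, the highest short root
$\mu$. Thus either $\av=\g$, or $\av=\g\oplus W$ with $W$ irreducible of
lowest weight $-\mu$.

In the second case, scale the lowest weight vector $w\in W$ so that
$\ev(w)=E_{-\mu}+\pp$. Consider the long root $\beta=\mu-k\al$, with $\al$
simple, given in the table.
\[
\begin{array}{c|c|c|c}
\g&\mu&\beta&\text{simple roots absent from }\beta\\ \hline
B_l&\al_1+\dots+\al_l&\mu-\al_l&\al_l\\
C_l&\al_1+2\al_2+\dots+2\al_{l-1}+\al_l&\mu-\al_1&\al_1\\
G_2&2\al_1+\al_2&\mu-2\al_1&\al_1\\
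F_4&\al_1+2\al_2+3\al_3+2\al_4&\mu-\al_3&\text{none}
\end{array}
\]
No weight of $W$ is longer than $\mu$, so the vector $E_\al^k w$ of weight
$-\beta$ is zero. Evaluating, we get $\ad(E_\al)^kE_{-\mu}\in\pp$, that is,
$E_{-\beta}\in\pp$. Therefore $\Sigma$ is contained in the last column, and
only the three listed cases remain (recall that $B_2=C_2$).

In each of them, the stated simple algebra does act on $X$. In (1), $X$ is the
projective space of the standard representation. In (2), $X$ is the orbit of
the highest weight line in the orthogonal representation $\C^7$. This line is
null and the orbit is compact of dimension five, so $X$ is the whole quadric.
In (3), $X$ consists of the isotropic $l$-planes in $\C^{2l+1}$. Each of them
lies in exactly one isotropic $(l+1)$-plane of a given family in $\C^{2l+2}$,
and is recovered from it by intersection with $\C^{2l+1}$. So $X$ is this
family. Since $\av/\g$ is zero or irreducible, a subalgebra of $\av$ properly
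containing $\g$ is all of $\av$.
\end{proof}

The three actions just described are defined over $\R$ for the split real
forms. They give inclusions of real parabolic geometries, whose underlying
structures are identified in \cite[Chapter~4]{CS}. We can now prove the main
theorem.

\begin{thm}[{\cite[Theorem~2]{DS}}]\label{t:main}
The proper inclusions of real parabolic geometries with simple groups $G$ and
$\tG$ are the split real forms of the cases in Theorem~\ref{t:complex}:
\begin{enumerate}
\item $\mathfrak{sp}(2l,\R)\subset\sll(2l,\R)$, $l\ge2$, taking contact
projective structures to projective structures \cite{fox};
\item $\g_2^{\mathrm{split}}\subset\so(3,4)$, taking distributions of growth
$(2,3,5)$ to conformal structures of signature $(3,2)$ \cite{nurowski};
\item $\so(l,l+1)\subset\so(l+1,l+1)$, $l\ge3$, taking distributions of growth
$(l,\frac12l(l+1))$ to almost spinorial structures \cite{bryant,DS}.
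\end{enumerate}
If complex simple groups are admitted as real simple groups, the only further
inclusions are the three complex ones themselves.
\end{thm}

\begin{proof}
Consider a proper inclusion, and let $\tilde X$ be the flag manifold of
$(\tilde\g_\C,\tilde\pp_\C)$. The simply connected group $G_\C$ with Lie
algebra $\g_\C$ acts on $\tilde X$. By \eqref{incl}, the orbit of the base
point is open and has isotropy algebra $\pp_\C$. It is therefore the compact
manifold $G_\C/P_\C$, and so it is all of $\tilde X$.

Again by \eqref{incl}, the real algebras $\g$ and $\tilde\g$ have the same
local orbit $M$ through the base point, and the tangent spaces of $M$ are real
forms of those of $\tilde X$. Let $\av_M$ be the real Lie algebra of
holomorphic vector fields on $\tilde X$ tangent to $M$. A holomorphic field
vanishing on $M$ is zero, so $\av_M\cap\ii\av_M=0$. Moreover,
$\g\subsetneq\tilde\g\subset\av_M$.

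Suppose that $\g_\C$ is simple. By Theorem~\ref{t:complex}, the pair
$(\g_\C,\pp_\C)$ is on the list and $\tilde\g_\C=\av$. Hence $\tilde\g=\av_M$,
and $\tilde\pp$ is its isotropy subalgebra. Both are thus determined by
$(\g,\pp)$. Finally, a real parabolic subalgebra arises by crossing white
nodes of the Satake diagram \cite[Section~3.2]{CS}. The node in $\Sigma$ is
black for $\mathfrak{sp}(p,q)$, for the compact $G_2$, and for $\so(p,q)$ with
$|p-q|>1$. So $\g$ is split, and we obtain (1)--(3).

Otherwise $\g$ is itself a complex simple algebra, with flag manifold $X$.
Then $\tilde X=X\times\bar X$, and $M$ is open in the diagonal. Holomorphic
vector fields on a product of compact connected manifolds are sums of fields
on the factors, so $\av_M$ is the algebra $\av$ of $X$. Thus $X$ is on the
list, and $U=\tilde\g/\g$ is a non-zero real submodule of $\av/\g$. It
contains the non-zero complex submodule $\g U$, whence $\tilde\g=\av$.
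\end{proof}

\section{Normality obstructions}\label{s:normal}

We turn to the third series. Let $V$ have the basis $e_i,e_0,e^i$,
$1\le i\le l$, whose non-zero scalar products are
$\langle e_i,e^i\rangle=\langle e_0,e_0\rangle=1$. Put
$\tilde V=V\oplus\R\nu$ with $\nu\perp V$ and $\langle\nu,\nu\rangle=-1$. Then
$\g=\wedge^2V$ and $\tilde\g=\wedge^2\tilde V=\g\oplus(V\wedge\nu)$, acting by
\[
(v\wedge w)z=\langle w,z\rangle v-\langle v,z\rangle w .
\]
The subalgebras $\pp$ and $\tilde\pp$ are the stabilizers of
$E=\operatorname{span}(e^1,\dots,e^l)$ and of $E\oplus\R(e_0+\nu)$. We use the
dual bases
\[
X_i=e_i\wedge e_0,\quad X_{ij}=e_i\wedge e_j,\qquad
Z^i=e^i\wedge e_0,\quad Z^{ij}=e^i\wedge e^j\qquad(i<j)
\]
of $\g_-$ and $\pp_+$. Notice that $[X_i,X_j]=-X_{ij}$ and
$[Z^i,Z^j]=-Z^{ij}$.

A distribution of growth $(l,\frac12l(l+1))$ determines a regular normal
Cartan connection $\om$ of this type, unique up to isomorphism
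\cite[Section~4.3]{CS}. Write $\kappa_{1,1}$ for the restriction of its
curvature to $\wedge^2\g_{-1}$, and set
\[
u(Y)=\sum_i\kappa(X_i,Y)e^i\in V,\qquad
u_{jkm}=\langle u(X_{jk}),e_m\rangle\quad(1\le j,k,m\le l).
\]
The tensor $u_{jkm}$ is a trace of the component of $\kappa$ in
$\operatorname{Hom}(\g_{-1}\otimes\g_{-2},\g_0)$. The proof below compares the
dual bases in $\pp_+$ and $\tilde\pp_+$, as is done in \cite{DS} and, for
another Fefferman type construction, in \cite{HS}.

\begin{thm}\label{t:normal}
The extension $\tom$ is normal if and only if $\kappa_{1,1}=0$ and all
$u_{jkm}$ vanish.
\end{thm}

\begin{proof}
By \eqref{codiff}, the normality of $\om$ means
\begin{equation}\label{norm}
C(X_i)=0,\qquad C(X_{jk})=-\kappa(X_j,X_k).
\end{equation}
The algebra $\tilde\pp_+$ is abelian, and its basis dual to $X_i,X_{ij}$ is
$Z^i+e^i\wedge\nu$, $Z^{ij}$. So \eqref{codiff} also gives
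\[
(\tilde\partial^*\tilde\kappa)(Y)=C(Y)-u(Y)\wedge\nu .
\]
The two terms lie in complementary summands of $\tilde\g$. Hence $\tom$ is
normal if and only if $\kappa_{1,1}=0$ and $u=0$.

Assume that $\kappa_{1,1}=0$, so that $u(X_i)=0$. It remains to show that
$u(X_{jk})\in E$. Put $K_{ijk}=\kappa(X_i,X_{jk})$ and
$w_{ik}=\sum_jK_{ijk}e^j$. Then $0=C(X_i)=\sum_kw_{ik}\wedge e^k$, and
Cartan's lemma yields $w_{ik}\in E$. On three elements of $\g_{-1}$, the
Bianchi identity \eqref{bianchi} reduces to $K_{ijk}+K_{jki}+K_{kij}=0$.
Applying this to $e^i$ and summing over $i$, we find
$u(X_{jk})=w_{jk}-w_{kj}\in E$.
\end{proof}

\begin{rem}
Theorem~5 of \cite{DS} states this criterion without the condition on
$u_{jkm}$. In the homogeneity three step of the proof there, the equation
$\sum_kw_{ik}\wedge e^k=0$ is taken to imply $w_{ik}=0$. In fact it only says
that $\langle w_{ik},e_m\rangle$ is symmetric in $k$ and $m$. The next section
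shows that the additional condition cannot be dropped.
\end{rem}

\section{Computation of an example in rank six}\label{s:ex}

\begin{ex}\label{ex}
We construct a regular normal Cartan connection on $\R^{21}$, with $l=6$, for
which $\kappa_{1,1}=0$ and $u_{121}\ne0$.

\smallskip\noindent\emph{Algebraic data.}
Let $F=\operatorname{span}(e_3,\dots,e_6)$ and
$V_0=\operatorname{span}(e_1,e_2,e_0,e^1,e^2)$. Identify $\wedge^2F$ with
$\C^3$, taking
\[
(e_3\wedge e_4,\,e_5\wedge e_6),\quad (e_3\wedge e_5,\,e_4\wedge e_6),\quad
(e_3\wedge e_6,\,e_4\wedge e_5)
\]
as the bases $(1,\ii)$ of the three factors. The commutative algebra $\C^3$
then acts on $\wedge^2F$ by componentwise multiplication. Checking on basis
vectors $s\in F$, we see that
\begin{equation}\label{tau}
\sum_{m=3}^6\iota_{e^m}T(e_m\wedge s)=\tau(T)s,\qquad
\tau(T)=\operatorname{Re}(T_1+T_2+T_3).
\end{equation}

Take coordinates $x^1,x^2,z\in\R$, $s^0,s^1,s^2\in F$, $y\in\wedge^2F$, and
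put
\[
\theta^k=dx^k,\quad \zeta=dz+x^1dx^2,\quad \psi^0=ds^0,\quad
\psi^k=ds^k-s^0\theta^k\qquad(k=1,2).
\]
We omit the wedge between forms, and write $\{\,,\}$ for the product of
$F$-valued forms with values in $\wedge^2F$. Thus $d\zeta=\theta^1\theta^2$
and $d\psi^k=\theta^k\psi^0$. With $p=(1,-1,0)$, $q=(1,1,-2)$, and a dot for
$d/dx^1$, define
\begin{gather*}
A=4(1+\ii)(p+x^1q),\qquad B=2(1-\ii)(q-3x^1p),\qquad S=\tfrac14\dot A,\\
\Gamma=A\theta^1+B\theta^2-\dot B\zeta .
\end{gather*}
Then $d\Gamma=0=\Gamma\Gamma$. The vectors $p,q$ are orthogonal, have zero
sums and have squared lengths $2$ and $6$, while $(1\pm\ii)^2$ is imaginary.
Hence $\tau$ vanishes on $A,B,\dot B,S,\Gamma,\Gamma B$, and
\begin{equation}\label{traces}
\tau(\Gamma A)=96\zeta,\qquad\tau(\Gamma S)=24\theta^2,\qquad\tau(BS)=24 .
\end{equation}

\smallskip\noindent\emph{The connection.}
Embed $V_0\otimes F$ in $\g$, writing $s\,v$ for $v\wedge s$ when $s\in F$ and
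$v\in V_0$. Put $\rho=\frac4{11}$ and
\[
\phi=\zeta Z^1-\theta^1Z^{12},\qquad
\delta=4s^1\zeta\,e_0+5(s^1\theta^2-s^0\zeta)e^1+s^1\theta^1e^2 .
\]
Let $\om=\om_0+\Psi+\eta$, where the three summands take values in
$\wedge^2V_0$, $V_0\otimes F$ and $\wedge^2F$:
\begin{align*}
\om_0&=\theta^1X_1+\theta^2X_2+\zeta X_{12}+\rho\phi,\\
\Psi&=\psi^1e_1+\psi^2e_2-\psi^0e_0+\delta,\\
\eta&=dy+\Gamma y+\lambda,\\
\lambda&=\tfrac12\{s^0,\psi^0\}-\tfrac12A\{s^0,\psi^1\}
-\tfrac12B\{s^0,\psi^2\}+S\{s^1,ds^1\}+BS\{s^1,s^0\}\zeta .
\end{align*}
The $\g_-$-part of $\om$ is the coframe $\theta^1$, $\theta^2$,
$\psi^0-4s^1\zeta$, $\zeta$, $\psi^1$, $\psi^2$, $\eta$. So $\om$ extends to a
Cartan connection on $\R^{21}\times P$, and its distribution is
$D=\{\zeta=\psi^1=\psi^2=\eta=0\}$.

\smallskip\noindent\emph{The curvature.}
The components $K_0=d\om_0+\frac12[\om_0,\om_0]$, $K_1=d\Psi+\om_0\Psi$ and
$K_2=d\eta+\frac12[\Psi,\Psi]$ of the curvature are
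\begin{align*}
K_0={}&\rho\,\theta^1\zeta\,(2e^1\wedge e_1+e^2\wedge e_2)
+\rho\,\theta^2\zeta\;e^1\wedge e_2,\\
K_1={}&3s^1\theta^1\zeta\,e_1+9s^1\theta^2\zeta\,e_2
+\big(9s^0\theta^1\zeta+(4+\rho)\psi^1\zeta\big)e_0\\
&+\big((\rho-5)\psi^0\zeta+5\psi^1\theta^2+\rho\psi^2\theta^1\big)e^1
+(1-\rho)\psi^1\theta^1e^2,\\
K_2={}&R+4\zeta\{s^1,\psi^0\}-5\theta^2\{s^1,\psi^1\}
+5\zeta\{s^0,\psi^1\}-\theta^1\{s^1,\psi^2\},
\end{align*}
where $R=d\eta-\frac12\{\psi^0,\psi^0\}$. Since
$d\eta+\Gamma\eta=d\lambda+\Gamma\lambda$, we obtain, modulo $\theta^1\zeta$
and $\theta^2\zeta$,
\begin{align*}
R\equiv{}&-\Gamma\eta-\tfrac12A\{\psi^0,\psi^1\}-\tfrac12B\{\psi^0,\psi^2\}
+S\{\psi^1,\psi^1\}\\
&-\tfrac12\dot B\zeta\{s^0,\psi^0\}
-\tfrac12(\dot B\theta^1+\Gamma B)\{s^0,\psi^2\}\\
&+(BS\zeta-\tfrac12\Gamma A)\{s^0,\psi^1\}+\Gamma S\{s^1,\psi^1\}
-BS\zeta\{s^1,\psi^0\}.
\end{align*}
Every term of the curvature has a factor vanishing on $D$. Thus
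$\kappa_{1,1}=0$, which also implies regularity.

\smallskip\noindent\emph{Normality.}
By \eqref{norm}, we have to check that the one-form $C$ is zero. Replacing
$\psi^0$ by the coframe element $\psi^0-4s^1\zeta$ affects only the first line
of $R$, where it adds multiples of $A\zeta\{s^1,\psi^1\}$ and
$B\zeta\{s^1,\psi^2\}$. These will not contribute, as $\tau(A)=\tau(B)=0$.

Put $f^0=-e_0$, $f^1=e^1$, $f^2=e^2$. The element of $\pp_+$ belonging to the
$m$-th component of $\psi^k$ is $f^k\wedge e^m$. For a scalar one-form $\xi$,
contraction in $\psi^k$ therefore sends
\[
\psi^k\xi\,v\mapsto4\xi\,v\wedge f^k\quad(v\perp f^k),\qquad
\xi\,T\{s,\psi^k\}\mapsto\tau(T)\,s\,\xi f^k ,
\]
the latter by \eqref{tau}. Likewise, $\xi\,T\eta$ and $T\{\psi^j,\psi^k\}$
contribute multiples of $\tau(T)$. The contractions in $\theta^k$ and $\zeta$
involve $Z^k$ and $Z^{12}$. These act on the factor $V_0$ of $V_0\otimes F$
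and commute with $\wedge^2F$, so the terms omitted from $R$ contribute
nothing. By \eqref{traces}, only the last line of $R$ survives. With
$\chi=s^1\zeta\,e_0+(s^1\theta^2-s^0\zeta)e^1$, the contributions to $C$ are
\[
\begin{array}{l|c}
K_0&-3\rho\,\phi\\
K_1,\text{ contracted in }\psi^0,\psi^1,\psi^2&4(1-2\rho)\phi\\
K_1,\text{ contracted in }\theta^1,\theta^2,\zeta&3\delta-24\chi\\
R&24\chi\\
K_2-R&-3\delta
\end{array}
\]
Their sum is $(4-11\rho)\phi=0$. Hence $\om$ is the regular normal Cartan
connection of $D$.

\smallskip\noindent\emph{The obstruction.}
Only $K_0$ and the term $(\rho-5)\psi^0\zeta\,e^1$ of $K_1$ enter $u_{121}$,
and they give
\[
u_{121}=3\rho+4(\rho-5)=-\tfrac{192}{11}\ne0 .
\]
By Theorem~\ref{t:normal}, the induced spinorial connection is not normal,
although $\kappa_{1,1}$ vanishes identically.
\end{ex}

\end{document}
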